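\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}

\begin{document}
\title{On the Small Vertex Cuts of Geodetic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{geodetic} when no two of its vertices are joined by more than one shortest path. Etgar and Linial proved that a $2$-connected geodetic graph of minimum degree at least $3$ is $3$-connected. We give a short, self-contained proof of their theorem, which rests on one elementary observation about paths, applied once on each side of a cut. The same argument describes all cuts of size two in a $2$-connected geodetic graph, with no assumption on the degrees.
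\end{abstract}

\section{Introduction}
All graphs below are simple, undirected and connected. We write $d(u,v)$ for the distance between $u$ and $v$, and $\delta(G)$ for the minimum degree of $G$. A shortest path is called a \emph{geodesic}, and the vertices of a path other than its two ends are its \emph{inner} vertices. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. A \emph{$2$-cut} is a pair of distinct vertices whose deletion disconnects the graph.

Ore \cite{ore} called a graph \emph{geodetic} if every two vertices are joined by exactly one geodesic, and asked for a description of all such graphs. His problem remains open. Since a graph is geodetic exactly when all its blocks are \cite{stemplewatkins}, the interest lies in the $2$-connected case. Stemple and Watkins \cite{stemplewatkins} determined the planar examples, and Stemple \cite{stemple} determined those that are subdivisions of complete graphs. More recently, Stober and Wei\ss{} \cite{stoberweiss} listed all $2$-connected geodetic graphs with at most $25$ vertices.

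One of the few structural results that hold regardless of the diameter is due to Etgar and Linial \cite{etgarlinial}, who showed that a $2$-cut cannot occur when $\delta(G)\ge 3$. Theirs is the only earlier proof that we know of. It takes a $2$-cut $\{x,y\}$ with $\ell=d(x,y)$ minimal, and first shows by a parity argument that the cut leaves exactly two components. It then maps the graph into $\mathbb{Z}^2$, divides each side into $2\ell+1$ levels according to the value of $d(v,y)-d(v,x)$, and works out, passing from level to level and from one side to the other, which levels are empty.

We show that one vertex on each side is enough. In any geodetic graph, an $x,y$ path that departs from the geodesic at its first step must visit the level $\ell-1$ (Lemma~\ref{lem:path}). Applied from $x$ on one side of the cut and from $y$ on the other, this gives two vertices with two geodesics between them. There is no need to count the components, to embed the graph, to consider parity, or to examine the other levels.

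Two ideas are taken from \cite{etgarlinial}, and are proved again where we use them. One is that vertices on different sides of the cut and on opposite levels produce two geodesics (Lemma 2.5 there). The other is to start from a closest $2$-cut and move one of its vertices along the geodesic. Our Lemma~\ref{lem:path} has forerunners in Lemma 2.6 and in the closing paragraph of their proof, both of which assume that certain levels are already known to be empty. The simplification comes from dropping that assumption. The proof of the lemma uses the familiar fact that a vertex of a geodetic graph has only one neighbor that is closer to a given target \cite{parthasarathy}. No result from the literature is needed for our proof of the following theorem.

\begin{restatable}[Etgar and Linial]{thm}{mainthm}\label{thm:main}
If $G$ is geodetic and $2$-connected, and $\delta(G)\ge 3$, then $G$ is $3$-connected. The Petersen graph shows that $4$-connectivity does not follow.
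\end{restatable}

\section{Geodetic Graphs and Cuts of Size Two}\label{sec:proof}
This section contains the entire proof of Theorem~\ref{thm:main}. Let $G$ be geodetic, and write $\pi(u,v)$ for its geodesic from $u$ to $v$. Any walk from $u$ to $v$ of length $d(u,v)$ must be $\pi(u,v)$, so
\begin{equation}\label{eq:between}
w\in\pi(u,v)\quad\Longleftrightarrow\quad d(u,v)=d(u,w)+d(w,v).
\end{equation}

\begin{lemma}\label{lem:path}
Let $x\ne y$, let $\ell=d(x,y)$, and let $P$ be a path from $x$ to $y$ whose first edge is not the first edge of $\pi(x,y)$. Then $P$ has an inner vertex $v$ with $d(v,y)-d(v,x)=\ell-1$.
\end{lemma}
\begin{proof}
Let $v$ be the first vertex of $P$ for which $\pi(v,y)$ avoids $x$. Since $y$ has this property and $x$ does not, $v$ exists and has a predecessor $u$ on $P$, and $x\in\pi(u,y)$.

If $d(v,y)<d(u,y)$, then $\pi(u,y)$ is the edge $uv$ followed by $\pi(v,y)$. This path contains $x$ only if $u=x$, and then $P$ and $\pi(x,y)$ have the same first edge. Hence $d(v,y)\ge d(u,y)$, and by \eqref{eq:between},
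\[
d(v,x)+\ell\;>\;d(v,y)\;\ge\;d(u,y)\;=\;d(u,x)+\ell\;\ge\;d(v,x)+\ell-1 .
\]
Distances are integers, so $d(v,y)-d(v,x)=\ell-1$. As this is nonnegative, $v\ne y$.
\end{proof}

Now suppose that $G$ is also $2$-connected and has a $2$-cut $\{x,y\}$, with $\pi(x,y)=(x,x_1,\ldots,x_\ell)$ and $x_\ell=y$. Neither $x$ nor $y$ is a cut vertex, so each of them has a neighbor in every component of $G\setminus\{x,y\}$. At most one component meets $\pi(x,y)$. Let $B$ be any component that does not.

\begin{lemma}\label{lem:cut}
The only neighbor of $x$ outside $B$ is $x_1$.
\end{lemma}
\begin{proof}
Let $z$ be another such neighbor. Then $z\ne y$, since an edge $xy$ would force $x_1=y$. So $z$ lies in a component $A\ne B$. Apply Lemma~\ref{lem:path} to a path that goes from $x$ to $z$ and on through $A$ to $y$. Apply it again, with $x$ and $y$ exchanged, to a path that goes from $y$ through $B$ to $x$. We obtain $a\in A$ and $b\in B$ with
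\[
d(a,y)-d(a,x)\;=\;\ell-1\;=\;d(b,x)-d(b,y),
\]
and therefore $d(a,x)+d(x,b)=d(a,y)+d(y,b)$. The geodesic $\pi(a,b)$ contains at least one of $x,y$, so by \eqref{eq:between} it contains both. But then $|d(a,y)-d(a,x)|=d(x,y)=\ell$, a contradiction.
\end{proof}

The degree assumption enters only now.
\mainthm*
\begin{proof}
Since $\delta(G)\ge3$, there are at least four vertices. Suppose that $G$ has a $2$-cut, choose one with $\ell=d(x,y)$ minimal, and keep the notation above. As $x$ has a neighbor in a component other than $B$, Lemma~\ref{lem:cut} shows that $x_1$ lies in that component. So $x_1\ne y$, and $x_1$ has no neighbor in $B$. Having degree at least $3$, it has a neighbor $w\notin B\cup\{x,y\}$. By Lemma~\ref{lem:cut}, every edge leaving $B\cup\{x\}$ ends at $x_1$ or at $y$. Thus $\{x_1,y\}$ separates $x$ from $w$, and is a $2$-cut with $d(x_1,y)=\ell-1$. This contradicts the choice of $\ell$.

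The Petersen graph is $2$-connected, and it is geodetic because it has diameter $2$ and girth $5$. Being cubic, it is not $4$-connected.
\end{proof}

\section{Geodetic blocks with vertices of degree 2}
Lemma~\ref{lem:cut} makes no assumption on the degrees. By repeating it along the geodesic we obtain a description of all $2$-cuts.

\begin{theorem}\label{thm:cuts}
Let $\{x,y\}$ be a $2$-cut in a $2$-connected geodetic graph $G$. Then $x$ and $y$ are not adjacent, and $G\setminus\{x,y\}$ has exactly two components. One of them consists of the inner vertices of $\pi(x,y)$, all of which have degree $2$ in $G$.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:proof} and induction on $\ell$. Every component other than $B$ contains a neighbor of $x$, and hence contains $x_1$ by Lemma~\ref{lem:cut}. So there is exactly one such component $A$, and $\ell\ge2$. If $A=\{x_1\}$, then the neighbors of $x_1$ are $x$ and $y$, and we are done.

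Otherwise $\{x_1,y\}$ is a $2$-cut, and $B\cup\{x\}$ is a component of $G\setminus\{x_1,y\}$ that does not meet $\pi(x_1,y)$. By Lemma~\ref{lem:cut} for this cut, $x_2$ is the only neighbor of $x_1$ outside $B\cup\{x\}$. Since $x_1$ has no neighbor in $B$, its degree is $2$. By induction $x_2,\ldots,x_{\ell-1}$ have degree $2$ as well, and so $A=\{x_1,\ldots,x_{\ell-1}\}$.
\end{proof}

\begin{corollary}\label{cor:subdivision}
A finite $2$-connected geodetic graph $G$ is an odd cycle or a subdivision of a $3$-connected graph.
\end{corollary}
\begin{proof}
Even cycles are not geodetic, so we may assume that $G$ is not a cycle. Then $G$ is a subdivision of a multigraph $H$ with $\delta(H)\ge 3$, and $H$ has no loop and no cut vertex because $G$ is $2$-connected.

Let $Q$ be the path in $G$ that corresponds to an edge $xy$ of $H$. We claim that $Q=\pi(x,y)$, a fact that goes back to Stemple and Watkins \cite{stemplewatkins}. If not, then $Q$ has inner vertices, and they form a component $B$ of $G\setminus\{x,y\}$ that does not meet $\pi(x,y)$. The vertex $x$ has at least two neighbors outside $B$. One of them differs from $y$, so $\{x,y\}$ is a $2$-cut, and this contradicts Lemma~\ref{lem:cut}.

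By the claim $H$ has no parallel edges, and so it has at least four vertices. A $2$-cut of $H$ would be a $2$-cut of $G$ with a vertex of degree at least $3$ in each of two components, which Theorem~\ref{thm:cuts} rules out.
\end{proof}

\section{Discussion}
Finiteness is used only in Corollary~\ref{cor:subdivision}, so Theorems~\ref{thm:main} and~\ref{thm:cuts} hold for infinite graphs too. In contrast, the unit edge lengths in Lemma~\ref{lem:path} are essential: with generic positive lengths, every finite graph has unique shortest paths. We close with two questions that our argument does not answer.
\begin{enumerate}
    \item Can the cuts of size three in a geodetic graph be described in the manner of Theorem~\ref{thm:cuts}? With a third vertex in the cut, $\pi(a,b)$ may avoid both $x$ and $y$, and the proof of Lemma~\ref{lem:cut} no longer applies.
    \item Does a sufficiently large minimum degree force a $2$-connected geodetic graph to be $4$-connected?
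\end{enumerate}

\end{document}
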